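\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\ide}{\mathsf{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\diag}{\mathrm{diag}}

\title[Induction and \'etale algebras in Dijkgraaf--Witten categories]{Induction and \'Etale Algebras in Dijkgraaf--Witten Categories: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
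We give short proofs of the two main theorems of Hannah--Laugwitz--Ros Camacho [\emph{SIGMA} \textbf{19} (2023), 075]. The first makes induction from $\cZ(\Vect_H^{\omega|_H})$ to $\cZ(\Vect_G^\omega)$ a separable Frobenius monoidal functor respecting braidings and twists. The second classifies the connected \'etale algebras and the rigid Frobenius algebras in $\cZ(\Vect_G^\omega)$ in every characteristic. The structure maps of the functor are the inclusion of a diagonal summand and the projection onto it, and the classification follows from one application of Maschke's argument. No local modules or trace forms are used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

A finite group $G$ and a $3$-cocycle $\omega$ determine the Dijkgraaf--Witten category $\cZ_G:=\cZ(\Vect_G^\omega)$ \cite{DPR}. Its rigid Frobenius algebras are of interest because their local modules form modular categories \cite{KO,LW}. In characteristic zero, the connected \'etale algebras in $\cZ_G$ were determined by Davydov \cite{Dav} for trivial $\omega$ and by Davydov--Simmons \cite{DS} in general. Hannah--Laugwitz--Ros Camacho \cite{HLR} treated arbitrary characteristic. Recent work, such as \cite{CN,GSW}, takes this classification as its starting point.

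The proofs in \cite{Dav,DS,HLR} follow a common route. Nondegeneracy of a pairing on the algebra $A$ shows that its part $A_1$ of trivial degree is the algebra of functions on a coset space $G/H$. The category of local $A_1$-modules is then identified with $\cZ_H:=\cZ(\Vect_H^{\omega|_H})$. Finally, $A$ and its separability are carried through this equivalence, and the pairing is used again in $\cZ_H$.

The induction functor $\cZ_H\to\cZ_G$ was given a Frobenius monoidal structure in \cite[Appendix~B]{FHL} for trivial $\omega$. For general $\omega$ this was done in \cite{HLR}, by reducing the axioms one at a time to cocycle identities. Flake--Laugwitz--Posur \cite{FLP} later developed a general theory of such functors, based on ambiadjunctions of bimodule categories and projection formulas.

The purpose of this note is to obtain both the functor and the classification by linear algebra.

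\subsection{Statements of results}

Throughout, $\Bbbk$ is an algebraically closed field of any characteristic, $G$ is a finite group, and $\omega$ is a normalized $3$-cocycle on $G$ with values in $\Bbbk^\times$.

\begin{TheoremA}[see Theorem~\ref{thm:functor}]
For each subgroup $H\le G$, induction is a separable Frobenius monoidal functor $I\colon\cZ_H\to\cZ_G$. Its lax and oplax structures are braided, and it preserves ribbon twists.
\end{TheoremA}

A \emph{datum} $(H,N,\kappa,\epsilon)$ consists of subgroups $N\triangleleft H\le G$ and functions $\kappa\colon N\times N\to\Bbbk^\times$, $\epsilon\colon H\times N\to\Bbbk^\times$ satisfying the equations of Definition~\ref{def:datum}. It defines an algebra $B(N,\kappa,\epsilon)$ in $\cZ_H$, and we put $A(H,N,\kappa,\epsilon)=I(B(N,\kappa,\epsilon))$.

\begin{TheoremB}[see Propositions~\ref{prop:frob} and~\ref{prop:criteria} and Theorem~\ref{thm:class}]\leavevmode
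\begin{enumerate}
\item[(a)] For each datum, $A(H,N,\kappa,\epsilon)$ is a connected commutative Frobenius algebra in $\cZ_G$ with trivial twist and quantum dimension $|N|\cdot|G:H|$.
\item[(b)] This algebra is \'etale if and only if $|N|\ne0$ in $\Bbbk$. It is a rigid Frobenius algebra if and only if $|N|\cdot|G:H|\neq0$ in $\Bbbk$.
\item[(c)] Each connected \'etale algebra in $\cZ_G$, and so each rigid Frobenius algebra, is isomorphic to some $A(H,N,\kappa,\epsilon)$.
\end{enumerate}
\end{TheoremB}

These are the two theorems of \cite[Section~1.2]{HLR}, together with the exact condition for separability. The proofs rest on three observations.
\begin{itemize}
\item An induced object is a direct sum indexed by $G/H$, and $I(V\otimes W)$ is the diagonal part of $I(V)\otimes I(W)$. Every axiom in Theorem~A can therefore be tested at the trivial coset, where its two sides are visibly the same map.
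\item The coproduct of $B(N,\kappa,\epsilon)$ is the sum of the inverses of the components of its product. Coassociativity and the Frobenius relations are then rearrangements of associativity.
\item Although $\cZ_G$ need not be semisimple, \emph{graded} projections always exist. Averaging one shows that each homogeneous element $a$ of a separable algebra satisfies $(ab)a=a$ for some $b$. This replaces both uses of the pairing, the equivalence with local modules, and the transfer of separability.
\end{itemize}
Beyond the standard description of $\cZ_G$, the cocycle condition is used once, to construct the induced object. The only other categorical result we quote is the formal fact that Frobenius monoidal functors preserve Frobenius algebras.

Several ingredients come from earlier work. The study of $A$ through the corner $pA$ of a primitive idempotent $p\in A_1$, and the last steps in analyzing that corner, are due to Davydov \cite[Section~3]{Dav}. The description of $A_1$ goes back to \cite{KO}. The averaging is Maschke's lemma for separable algebras, as in \cite[Section~2.2]{Dav}. Recovering an induced module from one summand is the classical idea of a system of imprimitivity. The structure maps of $I$ and the splitting of $I(V)\otimes I(W)$ appear in \cite{FHL,HLR}, and the formula for the coproduct appears in \cite{MMP,HLR}. Our contribution is to define these maps so that their properties need no calculation, and to base the classification on Lemma~\ref{lem:regular}.

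Section~\ref{sec:background} fixes definitions, Section~\ref{sec:results} contains the proofs, and Appendix~\ref{app} verifies the one cocycle identity that we use.

\section{Background}\label{sec:background}

We write $\alpha$, $c$, $\theta$ for associators, braidings and twists, and suppress unit constraints.

\subsection{Frobenius algebras in tensor categories}

Let $(A,m,u)$ be an algebra in a $\Bbbk$-linear ribbon category. A morphism $\Delta\colon A\to A\otimes A$ is a \emph{bimodule map} if
\begin{equation}\label{eq:bimod}
(m\otimes\ide)\alpha^{-1}(\ide\otimes\Delta)=\Delta m=(\ide\otimes m)\alpha(\Delta\otimes\ide).
\end{equation}
The algebra is \emph{separable} if $m\Delta=\ide$ for some bimodule map $\Delta$. It is \emph{connected} if $\Hom(\one,A)$ is one-dimensional, \emph{commutative} if $mc=m$, and \emph{\'etale} if it is commutative and separable.

A \emph{Frobenius structure} on $A$ is a coalgebra structure $(\Delta,t)$ whose coproduct is a bimodule map. It is \emph{special} if $m\Delta$ and $tu$ are nonzero multiples of the identity, and in that case $A$ is separable. A \emph{rigid Frobenius algebra} is a connected commutative algebra that admits a special Frobenius structure.

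A Frobenius algebra is its own dual, with evaluation $tm$ and coevaluation $\Delta u$. Its quantum dimension is therefore
\begin{equation}\label{eq:dim}
tm\,c\,(\theta_A\otimes\ide)\,\Delta u.
\end{equation}

\subsection{Frobenius monoidal functors}

Let $F$ be a functor between monoidal categories, equipped with natural transformations and morphisms
\[
\mu\colon FV\otimes FW\to F(V\otimes W),\quad \nu\colon F(V\otimes W)\to FV\otimes FW,\quad \eta\colon\one\to F\one,\quad \xi\colon F\one\to\one.
\]
It is \emph{Frobenius monoidal} if
\begin{align}
\mu(\ide\otimes\mu)\alpha&=F(\alpha)\mu(\mu\otimes\ide), & (\ide\otimes\nu)\nu F(\alpha)&=\alpha(\nu\otimes\ide)\nu,\label{eq:F1}\\
\mu(\eta\otimes\ide)&=\ide=\mu(\ide\otimes\eta), & (\xi\otimes\ide)\nu&=\ide=(\ide\otimes\xi)\nu,\label{eq:F2}\\
(\mu\otimes\ide)\alpha^{-1}(\ide\otimes\nu)&=\nu F(\alpha^{-1})\mu, & (\ide\otimes\mu)\alpha(\nu\otimes\ide)&=\nu F(\alpha)\mu.\label{eq:F3}
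\end{align}
It is \emph{separable} if $\mu\nu=\ide$. In the ribbon setting, it is \emph{braided and preserves twists} if
\begin{equation}\label{eq:F4}
\mu c=F(c)\mu,\qquad \nu F(c)=c\nu,\qquad F(\theta_V)=\theta_{FV}.
\end{equation}

If $F$ is Frobenius monoidal and $(B,m,u,\Delta,t)$ is a Frobenius algebra, then
\begin{equation}\label{eq:image}
\big(FB,\ F(m)\mu,\ F(u)\eta,\ \nu F(\Delta),\ \xi F(t)\big)
\end{equation}
is a Frobenius algebra \cite{DP}. If $B$ is commutative and \eqref{eq:F4} holds, then $FB$ is commutative, since $F(m)\mu c=F(mc)\mu$.

\subsection{Dijkgraaf--Witten categories}

Write ${}^gd=gdg^{-1}$ and set
\[
\tau(g,h)(d)=\frac{\omega(g,h,d)\,\omega({}^{gh}d,g,h)}{\omega(g,{}^hd,h)},\qquad
\gamma(g)(d,f)=\frac{\omega(g,d,f)\,\omega({}^gd,{}^gf,g)}{\omega({}^gd,g,f)}.
\]
Both functions equal $1$ whenever one of their three arguments is $1$.

We use the standard model of $\cZ_G$ from \cite{AC,DPR,Maj}, with the conventions of \cite[Section~3.1]{DS} and \cite{HLR}. An object is a finite-dimensional $G$-graded vector space $V$ with linear operators $v\mapsto g\cdot v$, for $g\in G$, such that
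\[
1\cdot v=v,\qquad g\cdot V_d\subseteq V_{{}^gd},\qquad g\cdot(h\cdot v_d)=\tau(g,h)(d)\,gh\cdot v_d.
\]
A subscript on a vector indicates its degree. Morphisms preserve degrees and commute with the operators. The unit is $\Bbbk$, in degree $1$ with trivial action. The tensor product is that of graded spaces, and the ribbon category structure is
\begin{align*}
g\cdot(v_d\otimes w_f)&=\gamma(g)(d,f)\,g\cdot v_d\otimes g\cdot w_f, & c(v_d\otimes w)&=d\cdot w\otimes v_d,\\
\alpha((v_d\otimes w_f)\otimes y_l)&=\omega(d,f,l)^{-1}v_d\otimes(w_f\otimes y_l), & \theta(v_d)&=d\cdot v_d.
\end{align*}
The same formulas, with all group elements in $H$, describe $\cZ_H$. Some conventions invert both $c$ and $\theta$, which affects none of our statements.

Since $\tau$ and $\gamma$ take nonzero values, each $g$ acts bijectively, and graded subspaces $U$, $U'$ of objects of $\cZ_G$ satisfy
\begin{equation}\label{eq:subspaces}
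g\cdot(h\cdot U)=gh\cdot U,\qquad g\cdot(U\otimes U')=(g\cdot U)\otimes(g\cdot U').
\end{equation}

In a commutative algebra $A$ in $\cZ_G$, the unit is an invariant element of $A_1$, and
\begin{equation}\label{eq:alg}
\begin{gathered}
(a_db_f)y_l=\omega(d,f,l)^{-1}a_d(b_fy_l),\\
g\cdot(a_db_f)=\gamma(g)(d,f)(g\cdot a_d)(g\cdot b_f),\qquad a_db=(d\cdot b)a_d.
\end{gathered}
\end{equation}
So products of homogeneous elements are associative up to nonzero scalars, and strictly associative if one factor lies in $A_1$. Elements of $A_1$ are central in $A$. The group $G$ acts on the ordinary commutative algebra $A_1$ by automorphisms, and $\Hom(\one,A)=A_1^G$.

For $a\in A$ and $y\in A\otimes A$, put $ay=(m\otimes\ide)\alpha^{-1}(a\otimes y)$ and $ya=(\ide\otimes m)\alpha(y\otimes a)$. Associativity says that $m(ay)=a\,m(y)$ and $m(ya)=m(y)a$. If $A$ is separable by means of $\Delta$, then $z=\Delta(1)$ has degree $1$, and \eqref{eq:bimod} gives
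\begin{equation}\label{eq:z}
m(z)=1,\qquad az=za\quad\text{for all }a\in A.
\end{equation}

\section{Results}\label{sec:results}

\subsection{The induction functor}

Fix $H\le G$. For $V\in\cZ_H$ and $X\in\cZ_G$, an \emph{$H$-map} $V\to X$ is a linear map that preserves degrees and commutes with the action of $H$.

\begin{Lemma}\label{lem:ind}
For each $V\in\cZ_H$ there are an object $I(V)\in\cZ_G$ and an injective $H$-map $V\subseteq I(V)$ with the following properties.
\begin{enumerate}
\item[(a)] $I(V)=\bigoplus_{x\in G/H}V^x$, where $V^{gH}:=g\cdot V$.
\item[(b)] Each $H$-map $V\to X$ extends uniquely to a morphism $I(V)\to X$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $D$ be the twisted double of \cite{DPR}. It has basis $[g,d]$, for $g,d\in G$, and product
\[
[g,f][h,d]=\delta_{f,{}^hd}\,\tau(g,h)(d)\,[gh,d],
\]
which is associative by Appendix~\ref{app}. Objects of $\cZ_G$ are the finite-dimensional $D$-modules: $[g,d]$ projects onto degree $d$ and then applies $g$. In the same way, objects of $\cZ_H$ are modules over the span $D'$ of the $[h,d]$ with $h,d\in H$, which is an algebra with unit $e=\sum_{d\in H}[1,d]$.

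Put $I(V)=De\otimes_{D'}V$, and identify $V$ with $e\otimes V$. The elements $b_g=\sum_{d\in H}[g,d]$ satisfy $b_g[h,d]=\tau(g,h)(d)[gh,d]$ for $h,d\in H$. Hence $De$ is a free right $D'$-module on the $b_g$, as $g$ runs through coset representatives. Since $b_g\otimes v=g\cdot v$, this gives (a). Part (b) is the adjunction $\Hom_D(De\otimes_{D'}V,X)=\Hom_{D'}(V,eX)$.
\end{proof}

By (b), $I$ is a linear functor, with $I(f)$ extending $f$. We call $x$ the \emph{label} of $V^x$. By \eqref{eq:subspaces}, $g\cdot V^x=V^{gx}$. The degrees occurring in $V^{gH}$ lie in $gHg^{-1}$, so
\begin{equation}\label{eq:stab}
\text{each degree occurring in $V^x$ fixes $x$.}
\end{equation}

Let $Y$ be a tensor product of $I(V_1),\dots,I(V_\ell)$, with $\ell\ge1$ and any bracketing. It is the direct sum of the spaces $V_1^{x_1}\otimes\dots\otimes V_\ell^{x_\ell}$. Let $Y_\diag$ be the sum of those whose labels are all equal, and $Y_\off$ the sum of the others. We call $V_1\otimes\dots\otimes V_\ell$ the \emph{base} of $Y$.

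\begin{Lemma}\label{lem:diag}
We have $Y=Y_\diag\oplus Y_\off$ in $\cZ_G$. Two morphisms out of $Y$ are equal if they vanish on $Y_\off$ and agree on the base.
\end{Lemma}

\begin{proof}
By \eqref{eq:subspaces}, $g$ maps the summand labelled $(x_1,\dots,x_\ell)$ onto the one labelled $(gx_1,\dots,gx_\ell)$. So both parts are subobjects, and the translates of the base span $Y_\diag$.
\end{proof}

Define
\[
\nu\colon I(V\otimes W)\to I(V)\otimes I(W)
\]
as the extension of the inclusion of the base $V\otimes W$, which is an $H$-map. Since $\nu$ commutes with each $g$, it maps $(V\otimes W)^x$ bijectively onto $V^x\otimes W^x$. Thus $\nu$ is an isomorphism onto the diagonal part. Define $\mu$ to be $\nu^{-1}$ on the diagonal part and zero on the off-diagonal part. It is a morphism by Lemma~\ref{lem:diag}.

The object $I(\one)$ has a basis $\delta_{gH}=g\cdot1$ of degree $1$, which $G$ permutes. So $\eta(1)=\sum_x\delta_x$ and $\xi(\delta_x)=1$ define morphisms $\eta\colon\one\to I(\one)$ and $\xi\colon I(\one)\to\one$.

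\begin{Theorem}\label{thm:functor}
With these maps, $I\colon\cZ_H\to\cZ_G$ is a separable Frobenius monoidal functor that is braided and preserves twists.
\end{Theorem}

\begin{proof}
By construction $\mu\nu=\ide$. It remains to check the naturality of $\mu$ and $\nu$, and \eqref{eq:F1}--\eqref{eq:F4}. Each of these equates two morphisms out of an object $Y$ as in Lemma~\ref{lem:diag}, so we apply that lemma.

\emph{Both sides vanish on $Y_\off$.} There is nothing to check if $\ell=1$. The maps $I(f)$ and $\alpha$ keep labels, and $\nu$ doubles a label. The map $\mu$ merges two equal labels and kills two distinct ones. Hence each side of the first equation in \eqref{eq:F1} kills a summand unless its three labels agree. In \eqref{eq:F3} and in the naturality of $\mu$, each side kills a summand unless its two labels agree.

The one remaining equation with $\ell>1$ is $\mu c=I(c)\mu$, whose right side vanishes on $Y_\off$ by definition. For the left side, take $v_d\in V^x$ nonzero and $w\in W^y$ with $x\ne y$. Then $c(v_d\otimes w)\in W^{dy}\otimes V^x$. By \eqref{eq:stab}, $dy\ne dx=x$, so $\mu$ kills this vector.

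\emph{Both sides agree on the base.} On bases, $\mu$ and $\nu$ are identity maps, $I(f)$ is $f$, and the maps $\alpha$, $c$, $\theta$ of $\cZ_G$ are those of $\cZ_H$. So both sides of each equation in \eqref{eq:F1}, \eqref{eq:F3} and \eqref{eq:F4} restrict to the same map $\alpha^{\pm1}$, $c$ or $\theta$. Both sides of a naturality square for morphisms $f$, $f'$ restrict to $f\otimes f'$. Finally, \eqref{eq:F2} holds on $v\in V$ because $\mu(\sum_x\delta_x\otimes v)=v=\mu(v\otimes\sum_x\delta_x)$ and $\xi(\delta_H)=1$.
\end{proof}

This is the functor of \cite{HLR}, where $g\cdot v$ is written $g\otimes v$. Indeed, equivariance gives their formula $\nu(g\cdot(v_d\otimes w_f))=\gamma(g)(d,f)\,g\cdot v_d\otimes g\cdot w_f$.

\subsection{The algebras $A(H,N,\kappa,\epsilon)$}

\begin{Definition}\label{def:datum}
A \emph{datum} consists of subgroups $N\triangleleft H\le G$, a function $\kappa\colon N\times N\to\Bbbk^\times$ with $\kappa(1,n)=\kappa(n,1)=1$, and a function $H\times N\to\Bbbk^\times$, $(h,n)\mapsto\epsilon_h(n)$, such that
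\begin{align}
\omega(n,r,s)&=\frac{\kappa(n,r)\kappa(nr,s)}{\kappa(r,s)\kappa(n,rs)},\label{eq:D1}\\
\tau(h,k)(n)&=\frac{\epsilon_h({}^kn)\epsilon_k(n)}{\epsilon_{hk}(n)},\label{eq:D2}\\
\gamma(h)(n,r)&=\frac{\epsilon_h(nr)}{\epsilon_h(n)\epsilon_h(r)}\cdot\frac{\kappa({}^hn,{}^hr)}{\kappa(n,r)},\label{eq:D3}\\
\kappa({}^nr,n)&=\epsilon_n(r)\kappa(n,r)\label{eq:D4}
\end{align}
for all $h,k\in H$ and $n,r,s\in N$.
\end{Definition}

In the notation of \cite{HLR}, equation \eqref{eq:D1} is ${\rm d}\kappa=\omega|_N$, and \eqref{eq:D1}--\eqref{eq:D3} are the three components of ${\rm d}_{\mathrm{Tot}}(\epsilon\oplus\kappa)=\tau\oplus\gamma\oplus\omega$.

Given $N\triangleleft H$ and any $\Bbbk^\times$-valued functions $\kappa$, $\epsilon$, let $B(N,\kappa,\epsilon)$ have basis $e_n$ of degree $n$, for $n\in N$, with
\begin{equation}\label{eq:B}
e_ne_r=\kappa(n,r)^{-1}e_{nr},\qquad h\cdot e_n=\epsilon_h(n)e_{{}^hn}.
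\end{equation}

\begin{Lemma}\label{lem:B}
The formulas \eqref{eq:B} define a commutative algebra in $\cZ_H$ with unit $e_1$ if and only if $(H,N,\kappa,\epsilon)$ is a datum.
\end{Lemma}

\begin{proof}
Evaluate the axioms on basis vectors. The unit law is the normalization of $\kappa$. The rule for $h\cdot(k\cdot e_n)$ is \eqref{eq:D2}. The three rules in \eqref{eq:alg} are \eqref{eq:D1}, \eqref{eq:D3} and \eqref{eq:D4}, in that order. The remaining axioms $1\cdot e_n=e_n$ and $h\cdot e_1=e_1$ follow from \eqref{eq:D2} with $h=k=1$ and from \eqref{eq:D3} with $n=r=1$.
\end{proof}

For the rest of this subsection, fix a datum and let $B=B(N,\kappa,\epsilon)$. Let $A=A(H,N,\kappa,\epsilon)$ be $I(B)$, with product $I(m)\mu$ and unit $I(u)\eta$. The product extends that of $B$, and $B^xB^y=0$ for $x\neq y$. Writing $p=e_1$ and $p_{gH}=g\cdot p$, we have
\begin{equation}\label{eq:A1}
A_1=\bigoplus_{x\in G/H}\Bbbk p_x,\qquad 1=\sum_xp_x,\qquad pA=B.
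\end{equation}

\begin{Proposition}\label{prop:frob}
The algebra $A$ is connected and commutative, and $\theta_A=\ide$. It has a Frobenius structure with
\[
m\Delta=|N|\,\ide,\qquad tu=|G:H|,
\]
and its quantum dimension is $|N|\cdot|G:H|$.
\end{Proposition}

\begin{proof}
The product of $B$ consists of isomorphisms $m_{n,r}\colon B_n\otimes B_r\to B_{nr}$. Define
\[
\Delta_B|_{B_s}=\sum_{nr=s}m_{n,r}^{-1},\qquad t_B(e_n)=\delta_{n,1}.
\]
These are morphisms in $\cZ_H$, because $h\in H$ fixes $e_1$ and intertwines $m_{n,r}$ with $m_{{}^hn,{}^hr}$. Associativity of $B$ is the following equality of isomorphisms:
\[
m_{nr,s}(m_{n,r}\otimes\ide)=m_{n,rs}(\ide\otimes m_{r,s})\alpha.
\]
Inverting both sides gives coassociativity, component by component. Rearranging instead gives
\[
(m_{n,r}\otimes\ide)\alpha^{-1}(\ide\otimes m_{r,s}^{-1})=m_{nr,s}^{-1}\,m_{n,rs}\colon\ B_n\otimes B_{rs}\to B_{nr}\otimes B_s.
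\]
These identities are the components of the first equality in \eqref{eq:bimod}, and their inverses are the components of the second. The counit law holds because $m_{1,n}$ and $m_{n,1}$ are the unit constraints. So $B$ is a Frobenius algebra, with $m\Delta_B=|N|\,\ide$ and $t_B(e_1)=1$.

By Theorem~\ref{thm:functor} and \eqref{eq:image}, $A$ is a commutative Frobenius algebra, with
\[
m\Delta=I(m)\mu\nu I(\Delta_B)=|N|\,\ide,\qquad tu=\xi\eta=|G:H|.
\]
It is connected because $G$ permutes the $p_x$ transitively. Equation \eqref{eq:D4} with $r=n$ gives $\epsilon_n(n)=1$. Hence $\theta_B=\ide$ and $\theta_A=I(\theta_B)=\ide$. The quantum dimension \eqref{eq:dim} now reduces to $tm\Delta u=|N|\cdot|G:H|$.
\end{proof}

\begin{Proposition}\label{prop:criteria}
The algebra $A$ is separable if and only if $|N|\ne0$ in $\Bbbk$. It is a rigid Frobenius algebra if and only if $|N|\cdot|G:H|\ne0$ in $\Bbbk$.
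\end{Proposition}

\begin{proof}
Both conditions are sufficient by Proposition~\ref{prop:frob}.

Suppose that $A$ is separable, and take $z$ as in \eqref{eq:z}. Write $z=\sum_gz_g$ with $z_g\in A_g\otimes A_{g^{-1}}$, and define scalars $\lambda_g$ by $p\,m(z_g)=\lambda_gp$. If $g\notin N$, then $pA_g=0$, so $\lambda_g=0$. If $n\in N$, then the component of $e_nz=ze_n$ in $A_n\otimes A_1$ is $e_nz_1=z_ne_n$. Applying $m$ gives $\lambda_1e_n=\lambda_ne_n$. Therefore
\[
p=p\,m(z)=|N|\lambda_1p,
\]
and $|N|\neq0$.

Suppose that $A$ has a special Frobenius structure $(\Delta',t')$. Then $A$ is separable, so $|N|\ne0$. Since $t'$ is $G$-invariant, $0\ne t'(1)=\sum_xt'(p_x)=|G:H|\,t'(p)$. Hence $|G:H|\neq0$ as well.
\end{proof}

\begin{Example}
Suppose that $\omega=1$ and that the characteristic of $\Bbbk$ divides $|G|$. Take $\kappa$ and $\epsilon$ trivial. The choice $H=N=\{1\}$ gives the algebra of functions on $G$, which is \'etale but not rigid Frobenius. The choice $H=N=G$ gives the group algebra, which is Frobenius but not \'etale.
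\end{Example}

\subsection{The classification of connected \'etale algebras}

Separability enters the classification only through the next lemma.

\begin{Lemma}\label{lem:regular}
Let $A$ be an \'etale algebra in $\cZ_G$ and let $a\in A_d$. Then $(ab)a=a$ for some $b\in A_{d^{-1}}$.
\end{Lemma}

\begin{proof}
The subspace $aA$ is graded, and $(aA)A\subseteq aA$. Choose a degree-preserving linear projection $\pi$ of $A$ onto $aA$. It need not commute with the action of $G$. With $z$ as in \eqref{eq:z}, put
\[
q=m\big((\pi\otimes\ide)z\big).
\]
This element lies in $aA$ and has degree $1$, so $q=ab$ for some $b\in A_{d^{-1}}$. As $\pi$ preserves degrees, $\pi\otimes\ide$ commutes with right multiplication by $a$. It also fixes $az\in aA\otimes A$. Hence
\[
qa=m\big((\pi\otimes\ide)(za)\big)=m\big((\pi\otimes\ide)(az)\big)=m(az)=a.\qedhere
\]
\end{proof}

\begin{Theorem}\label{thm:class}
Each connected \'etale algebra $A$ in $\cZ_G$ is isomorphic to $A(H,N,\kappa,\epsilon)$ for some datum.
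\end{Theorem}

\begin{proof}
\emph{The subgroup $H$.} If $a\in A_1$ and $a^2=0$, then Lemma~\ref{lem:regular} gives $a=a^2b=0$. So the finite-dimensional commutative algebra $A_1$ is reduced, and is therefore a product of copies of $\Bbbk$. The group $G$ permutes its primitive idempotents. The sum over an orbit is invariant, so by connectedness there is exactly one orbit.

Choose a primitive idempotent $p$, with stabilizer $H$, and put $p_{gH}=g\cdot p$ and $B=pA$. The $p_x$ are orthogonal central idempotents with sum $1$, so
\begin{equation}\label{eq:blocks}
A=\bigoplus_{x\in G/H}p_xA,\qquad p_{gH}A=g\cdot B,\qquad B_1=\Bbbk p.
\end{equation}

\emph{The corner $B$.} Let $N=\{n\in G\mid B_n\ne0\}$, and take $0\ne a\in B_n$. Commutativity gives $a=ap=(n\cdot p)a$. So $a$ lies in both $pA$ and $p_{nH}A$, which forces $n\in H$. Thus $B$ is a commutative algebra in $\cZ_H$, with unit $p$.

Choose $b$ as in Lemma~\ref{lem:regular}. Since $ab\in B_1=\Bbbk p$ and $(ab)a=a$, we have $ab=p$. This has two consequences.
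\begin{itemize}
\item If $y\in B_n$, then $y=(ab)y$ is a multiple of $a(by)$, and $by\in B_1=\Bbbk p$. Hence $B_n=\Bbbk a$.
\item If $0\neq y\in B_r$, then $(ya)b$ is a nonzero multiple of $y(ab)=y$. Hence $ya\ne0$ and $rn\in N$.
\end{itemize}
So $N$ is a subgroup of the finite group $H$, and it is normal because $H$ preserves $B$. Choose nonzero vectors $e_n\in B_n$, with $e_1=p$. Then the product and the action have the form \eqref{eq:B}, with nonzero structure constants. By Lemma~\ref{lem:B}, $B=B(N,\kappa,\epsilon)$ for a datum $(H,N,\kappa,\epsilon)$.

\emph{The isomorphism.} The inclusion $B\subseteq A$ is an $H$-map, so it extends to a morphism $\phi\colon I(B)\to A$. By \eqref{eq:blocks}, $\phi$ maps each $B^x$ bijectively onto $p_xA$. It is therefore an isomorphism, and it sends the unit to $\sum_xp_x=1$. The two morphisms
\[
m_A(\phi\otimes\phi),\ \ \phi\,m_{I(B)}\colon\ I(B)\otimes I(B)\to A
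\]
vanish on the off-diagonal part, and both restrict to the product of $B$ on the base. They are equal by Lemma~\ref{lem:diag}, so $\phi$ is an isomorphism of algebras.
\end{proof}

\appendix
\section{A $3$-cocycle identity}\label{app}

Associativity of the algebra $D$ in Lemma~\ref{lem:ind} is the identity
\[
\tau(h,k)(d)\,\tau(g,hk)(d)=\tau(gh,k)(d)\,\tau(g,h)({}^kd)
\]
from \cite{DPR}. We include the check for completeness. The cocycle condition says that
\[
\partial(g_1,g_2,g_3,g_4):=\frac{\omega(g_2,g_3,g_4)\,\omega(g_1,g_2g_3,g_4)\,\omega(g_1,g_2,g_3)}{\omega(g_1g_2,g_3,g_4)\,\omega(g_1,g_2,g_3g_4)}=1.
\]
Put $d_1={}^kd$, $d_2={}^hd_1$ and $d_3={}^gd_2$. Then
\[
1=\frac{\partial(g,h,k,d)\,\partial(g,d_2,h,k)}{\partial(g,h,d_1,k)\,\partial(d_3,g,h,k)}
=\frac{\tau(h,k)(d)\,\tau(g,hk)(d)}{\tau(gh,k)(d)\,\tau(g,h)(d_1)}.
\]
Indeed, in the middle expression the values of $\omega$ at $(g,h,k)$, $(g,h,kd)$, $(g,hd_1,k)$ and $(gd_2,h,k)$ cancel in pairs, and the twelve remaining factors are those on the right.

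\end{document}
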